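\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Nm}{Nm}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\alg}[1]{\mathbf{#1}}
\newcommand{\That}{\hat{\mathbf T}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\renewcommand{\AA}{{\mathbb A}}
\newcommand{\Into}{\hookrightarrow}
\newcommand{\Onto}{\twoheadrightarrow}
\newcommand{\Kum}{\varkappa}

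\begin{document}

\title{Automorphic multiplicities for covers of tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Weissman has stated an upper bound for the multiplicities of genuine automorphic representations of a Brylinski--Deligne cover of a torus over a global field. For split tori the bound is a multiplicity-one theorem.

We give a short proof of multiplicity one, using Pontrjagin duality and the Hilbert symbol. The general bound turns out to be false: there are double covers of rank-two tori over $\QQ$ for which it equals $1$, while the multiplicity is arbitrarily large. We replace it by an exact formula, valid for every torus and proved from a single exact sequence. Under a local hypothesis satisfied by all quasitrivial tori, the formula shows that the original bound holds even for the square of the multiplicity.
\end{abstract}

\maketitle

\tableofcontents

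\section*{Introduction}

This article concerns the automorphic spectrum of a covering torus. Let $\alg T$ be a torus over a global field $F$ which contains $n$ distinct $n$-th roots of unity. From a central extension of $\alg T$ by $\alg K_2$, Brylinski and Deligne \cite[\S 10.4]{B-D} build a central extension of locally compact groups
$$\mu_n \Into \tilde T_\AA \Onto T_\AA,$$
split over $T_F$. Fix a unitary genuine automorphic character $\chi$ of its center. The main result of Weissman's paper \cite[Theorem 4.15, Corollary 4.16]{W} asserts that $L^2_\chi(T_F \backslash \tilde T_\AA)$ is a sum of $m_\chi$ copies of one irreducible representation, where
\begin{equation}
\label{Claim}
m_\chi \leq w := \# \Ker \bigl( \Sha^1(\alg R) \to \Sha^1(\alg T \times \That) \bigr) \cdot \# \Sha^1(\alg T \times \That)_{[n]}.
\tag{$*$}
\end{equation}
The groups $\That$ and $\alg R$ are recalled below. For split tori $w = 1$, and the assertion is multiplicity one. Some cases over function fields were also treated by Lysenko \cite{Lys}.

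Our aim is a simpler proof. However, \textbf{the inequality \eqref{Claim} is false in general}, so the theorem cannot be proved exactly as stated. We prove its other assertions, the finite isotypic decomposition and multiplicity one for split tori, in full generality. In place of \eqref{Claim} we determine $m_\chi$ for every cover of every torus.

Section \ref{Spectrum} decomposes $L^2_\chi$ and shows that $m_\chi^2$ is the index of $T_F Z(\tilde T_\AA)$ in the centralizer of $T_F$. The only analysis needed is the uniqueness of Fourier coefficients on a compact abelian group. This takes the place of the spherical Hecke algebras, the tensor product theorems, and the results of M{\oe}glin--Waldspurger and L\"udeking--Poguntke used in \cite{W}. Section \ref{Split} shows in one paragraph that the index is $1$ for split tori. These two sections are the entire proof of multiplicity one, and they do not use Poitou--Tate duality.

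Section \ref{General} treats an arbitrary torus. Where \cite{W} estimates the steps in a chain of four subgroups, we enlarge the coefficients from $\ZZ/n\ZZ$ to $\QQ/\ZZ$. Local cohomology classes then become the same thing as characters of finite order, and the index can be read from one exact sequence (Theorem \ref{Formula}). It follows that $m_\chi^2 \leq c\, w$ for a certain index $c$, which equals $1$ if $H^1(F_v, \alg T)_{[n]} = 0$ at every place $v$.

Section \ref{Counter} gives the counterexamples, and locates the faulty step in \cite{W}. One of them, with $w = 1$ and $m_\chi = 4$, is the square of the norm-one torus of $\QQ(\sqrt{-21})$. There the failure of \eqref{Claim} is checked a second time, by hand.

We have not found the formula or the counterexamples in the literature. The recent work of Nakata \cite{Nak} studies which members of a global packet are automorphic, and relies on \cite{W} for the decomposition of the spectrum. Our references to \cite{W} are to the arXiv text; we have not compared it with the journal version.

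\subsection*{Acknowledgments}

No result of \cite{W} is assumed in our proofs, but several ideas come from there: induction through a maximal abelian subgroup, the duality in Lemma \ref{Duality}(2), the group $\alg R$, and the use of the Hasse principle for powers. The approach goes back to Kazhdan and Patterson \cite[\S 0.3, \S II.1]{K-P}, and Section \ref{Split} is modeled on their treatment of the diagonal torus of $GL_r$. Elementary divisors are used for the local center in \cite[\S 4]{WLoc}. The irreducibility argument in Proposition \ref{Decomp} is the classical one for lattice models of Heisenberg groups; see for example \cite[\S 1]{Mum}.

\section*{Preliminaries}

We write $T_F$, $T_v$, $T_\AA$ for the points of $\alg T$ over $F$, a completion $F_v$, and the adeles. For an abelian group $A$, the $n$-torsion is $A_{[n]}$, the quotient $A/nA$ is $A_{/n}$, and the Pontrjagin dual is $A^*$. Characters are continuous. Cohomology is Galois cohomology, and $\Sha^1(\alg G)$ is the kernel of $H^1(F, \alg G) \to \prod_v H^1(F_v, \alg G)$.

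Let $X$ and $Y$ be the character and cocharacter lattices of $\alg T$. The extension by $\alg K_2$ determines a Galois-invariant quadratic form $Q \colon Y \to \ZZ$. Put $B(y,y') = Q(y+y') - Q(y) - Q(y')$. Let $\That$ be the $F$-torus with cocharacter lattice $X$. The map $y \mapsto B(y, \cdot)$ defines a homomorphism $b \colon \alg T \to \That$, called $\delta j$ in \cite{W}, and
$$\alg R = \{ (t, \hat t) \in \alg T \times \That : b(t) = \hat t^{\,n} \}.$$

Fix an injective character $\epsilon \colon \mu_n \to \CC^\times$. For $s,t \in T_\AA$ with lifts $\tilde s, \tilde t$, set
$$[s,t] = \epsilon(\tilde s \tilde t \tilde s^{-1} \tilde t^{-1}).$$
This is a continuous alternating bicharacter with values in $\epsilon(\mu_n)$. We also use the bracket for elements of $\tilde T_\AA$. We rely on four standard facts, the last of which is not needed for multiplicity one.

\smallskip
\noindent\textbf{(A) Commutators} \cite[Proposition 9.9, \S 10]{B-D}. One has $[s,t] = \prod_v [s_v,t_v]_v$, where
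$$[s_v,t_v]_v = \epsilon \bigl( \Kum(b s_v) \cup \Kum(t_v) \bigr).$$
Here $\Kum$ is the coboundary for the $n$-th power map of $\That$ or $\alg T$, and the cup product lies in $H^2(F_v, \mu_n^{\otimes 2}) \subset \mu_n$. For split $\alg T$ this reads
$$[y(a), y'(a')] = \epsilon\bigl((a,a')\bigr)^{B(y,y')} \qquad (y,y' \in Y, \ a,a' \in \AA^\times),$$
where $(a,a')$ is the product of the local Hilbert symbols of degree $n$. Other sign conventions invert the bracket, which affects nothing below.

\smallskip
\noindent\textbf{(B) Compactness} \cite[\S 3]{Ono}, \cite[IV.1]{Oes}. Let $T_\AA^1$ be the subgroup on which all $F$-rational characters have idelic norm $1$. Then $T_\AA^1/T_F$ is compact, and $T_\AA/T_\AA^1$ is isomorphic to some $\RR^r$ or $\ZZ^r$. Hence there is a compact set $\Omega$ with $T_\AA = \Omega \, T_F \, T_\AA^n$, where $T_\AA^n$ is the group of $n$-th powers.

\smallskip
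\noindent\textbf{(C) Hilbert symbols} \cite[XIII, \S 5]{Weil}. An idele $a$ satisfies $(a, F^\times) = 1$ if and only if $a \in F^\times \AA^{\times n}$. Also, for $e$ dividing $n$, we have $F^\times \cap \AA^{\times e} = F^{\times e}$, because a Kummer extension in which every place splits is trivial.

\smallskip
\noindent\textbf{(D) Tate--Nakayama duality} \cite[I.2.3, I.2.13, I.4.7]{Milne}. Put $D = X \otimes \QQ/\ZZ$, so that $H^1(k,D) = H^2(k,X)$ for $k = F$ or $F_v$.

Locally, the cup product identifies $H^1(F_v,X)$ with the dual of the finite group $H^1(F_v, \alg T)$. It also gives an isomorphism $\phi \mapsto \omega_\phi$ from $H^1(F_v,D)$ onto the group of characters of $T_v$ of finite order.

Globally, $\phi \mapsto \omega_\phi = \prod_v \omega_{\phi_v}$ maps $H^1(F,D)$ onto the group of characters of $T_\AA/T_F$ of finite order. The kernel, which is $\Sha^1(D)$ by the local statement, is dual to the finite group $\Sha^1(\alg T)$. (In \cite{Milne}, $H^2(F,X)$ is identified with the characters of finite order of $H^0(F, Y \otimes C)$, where $C$ is the idele class module. That group contains $T_\AA/T_F$ as an open subgroup with quotient $\Sha^1(\alg T)$, which gives the form stated here.)

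\section{The automorphic spectrum}
\label{Spectrum}

\subsection{The centralizer of the rational points}

For $A \subset T_\AA$, let $A^\perp$ be the closed subgroup $\{ t \in T_\AA : [t,A] = 1 \}$. Define
$$Z = T_\AA^\perp, \qquad H = T_F Z, \qquad N = T_F^\perp = H^\perp.$$
A tilde will denote the preimage in $\tilde T_\AA$. Thus $\tilde Z$ is the center, and $\tilde N$ is the centralizer of $T_F$. Note that $T_\AA^n \subset Z$.

Since the cover splits over $T_F$, we have $[H,H] = 1$. By Zorn's lemma, choose a subgroup $M \supset H$ maximal subject to $[M,M] = 1$. As the bracket is alternating, $M = M^\perp$. So $\tilde M$ is a maximal abelian subgroup, and $Z \subset H \subset M \subset N$.

\begin{lemma}
\label{Duality}
These subgroups have the following properties.
\begin{enumerate}
\item $Z$ is open in $N$, the group $T_\AA/H$ is compact, and $N/H$ is finite.
\item The bracket puts the compact group $T_\AA/M$ and the discrete group $M/Z$ in Pontrjagin duality.
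\item $\#(N/H) = \#(M/H)^2$.
\item The map $t \mapsto [t, \cdot]$ is an isomorphism $N/Z \to (T_\AA/H)^*$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Take $\Omega$ as in (B), so that $T_\AA = \Omega H$ and $Z = N \cap \Omega^\perp$. The bracket is locally constant and $\Omega$ is compact, so $\Omega^\perp$ is open. Therefore $Z$ is open in $N$. Then $H$ is an open, hence closed, subgroup of the closed group $N$. The quotient $T_\AA/H$ is compact, and its closed discrete subgroup $N/H$ is finite.

(2) The continuous homomorphism $T_\AA/M \to (M/Z)^*$ is injective because $M^\perp = M$. Its image is dense because $T_\AA^\perp = Z$. Since its source is compact, it is a topological isomorphism.

(3) This isomorphism carries $N/M = H^\perp/M$ onto $(M/H)^*$.

(4) Injectivity is the definition of $Z$. Let $\omega \in (T_\AA/H)^*$. By (2), $\omega$ agrees on $M$ with $[g, \cdot]$ for some $g \in T_\AA$. The ratio is a character of $T_\AA/M$, so by (2) again it is $[a, \cdot]$ for some $a \in M$. Thus $\omega = [ga, \cdot]$, and $ga \in N$ since $\omega$ is trivial on $H$.
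\end{proof}

\subsection{Decomposition}

Let $\chi$ be a unitary character of $\tilde Z$ which equals $\epsilon$ on $\mu_n$ and is trivial on $T_F \cap \tilde Z$. Such characters exist, since $\mu_n \times (T_F \cap \tilde Z)$ is discrete in $\tilde Z$. Extend $\chi$ to $\tilde H = T_F \tilde Z$, trivially on $T_F$. The extension is continuous by Lemma \ref{Duality}(1). By definition, $L^2_\chi(T_F \backslash \tilde T_\AA)$ is the unitarily induced representation $\Ind_{\tilde H}^{\tilde T_\AA} \chi$, on which $\tilde T_\AA$ acts by right translation.

\begin{proposition}
\label{Decomp}
The space $L^2_\chi(T_F \backslash \tilde T_\AA)$ is the direct sum of $m_\chi$ copies of an irreducible unitary representation $\pi_\chi$ with central character $\chi$, where
$$m_\chi = \#(M/H) = \sqrt{\#(N/H)} < \infty.$$
\end{proposition}
\begin{proof}
The character $\chi$ has $\#(M/H)$ extensions $\psi$ to the abelian group $\tilde M$. Induction in stages gives
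$$L^2_\chi(T_F \backslash \tilde T_\AA) = \bigoplus_\psi V_\psi, \qquad V_\psi = \Ind_{\tilde M}^{\tilde T_\AA} \psi.$$
Two extensions differ by a character of $M/Z$, which has the form $[g, \cdot]$ by Lemma \ref{Duality}(2). Left translation by a lift of $g$ is an isomorphism between the corresponding spaces. It remains to show that $V_\psi$ is irreducible.

Let $f$ lie in a closed invariant subspace of $V_\psi$, and $f'$ in its orthogonal complement. For $g \in \tilde T_\AA$ and $a \in \tilde M$, the translate $x \mapsto f(xag) = \psi(a) [x,a] f(xg)$ is orthogonal to $f'$. That is,
$$\int_{T_\AA/M} [x,a] \, f(xg) \overline{f'(x)} \, dx = 0.$$
By Lemma \ref{Duality}(2), the functions $[\cdot, a]$ are all the characters of $T_\AA/M$. So for each $g$, the integrable function $f(xg) \overline{f'(x)}$ vanishes for almost all $x$. Integrating the square of its absolute value over $x$ and $g$ in $T_\AA/M$ gives $\|f\|^2 \|f'\|^2 = 0$. Hence the subspace or its complement is zero.
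\end{proof}

In particular, $T_F \tilde Z$ has index $m_\chi$ in every maximal abelian subgroup containing it. Each statement about $m_\chi$ below is therefore also a statement about the index in \cite[Theorem 4.15]{W}.

\section{Split tori}
\label{Split}

\begin{thm}
\label{MultOne}
If $\alg T$ is split, then $T_F \tilde Z$ is a maximal abelian subgroup of $\tilde T_\AA$, and $L^2_\chi(T_F \backslash \tilde T_\AA)$ is irreducible.
\end{thm}
\begin{proof}
By Proposition \ref{Decomp}, it suffices to show $N \subset H$. The theory of elementary divisors gives two bases $(y_i)$ and $(y_i')$ of $Y$ with $B(y_i, y_j') = d_i \delta_{ij}$. Put $e_i = \gcd(d_i, n)$. Every $t \in T_\AA$ is a product $\prod_i y_i(t_i)$ with $t_i \in \AA^\times$, and (A) gives
\begin{equation}
\label{Diagonal}
[t, y_i'(a)] = \epsilon\bigl((t_i, a)\bigr)^{d_i} \qquad (a \in \AA^\times).
\end{equation}
Suppose $t \in N$. Then $(t_i^{e_i}, F^\times) = 1$, so (C) gives $t_i^{e_i} = a_i u_i^n$ with $a_i \in F^\times$ and $u_i \in \AA^\times$. This equation shows that $a_i \in \AA^{\times e_i}$. By (C) again, $a_i = \gamma_i^{e_i}$ with $\gamma_i \in F^\times$. Now $(t_i/\gamma_i)^{d_i}$ is an $n$-th power, so $\prod_i y_i(t_i/\gamma_i) \in Z$ by \eqref{Diagonal}. Thus $t \in T_F Z$.
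\end{proof}

\section{General tori}
\label{General}

\subsection{The commutator as a coboundary}

Let $\alg T$ be any torus over $F$. The first projection gives an exact sequence $\That_{[n]} \Into \alg R \Onto \alg T$, whose coboundary is $t \mapsto \Kum(bt)$. Using $\epsilon$ and the exponential, identify $\mu_n$ with $n^{-1}\ZZ/\ZZ$. This identifies $\That_{[n]} = X \otimes \mu_n$ with $D_{[n]}$. Push out along $D_{[n]} \subset D$, regarding $D$ as an \'etale group scheme, to obtain
$$D \Into \alg R^+ \Onto \alg T, \qquad \alg R^+ = (\alg R \times D) / \{ (a,-a) : a \in \That_{[n]} \}.$$
For $k = F$ or $F_v$, we get an exact sequence
\begin{equation}
\label{Sequence}
\alg T(k) \xrightarrow{\ \partial\ } H^1(k,D) \to H^1(k, \alg R^+) \to H^1(k, \alg T).
\end{equation}
The class $\partial t$ is the image of $\Kum(bt)$, so it is killed by $n$.

Viewed in $H^2(k,X)$, the class $\partial t$ is the coboundary of $\Kum(bt)$ for the sequence $X \xrightarrow{n} X \to X_{/n}$. This sequence is dual to the Kummer sequence of $\alg T$, and the coboundaries of dual sequences are adjoint for the cup product, up to a universal sign \cite[\S I.4]{NSW}. We absorb the sign into our identification of $\mu_n$ with $n^{-1}\ZZ/\ZZ$. Then (A) becomes
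\begin{equation}
\label{Key}
\omega_{\partial t} = [t, \cdot]_v \qquad (t \in T_v).
\end{equation}

\subsection{The exact multiplicity}

Define
$$\Sigma = \{ \phi \in H^1(F,D) : \phi_v \in \partial T_v \text{ for all } v \}.$$

\begin{thm}
\label{Formula}
For every cover of a torus over a global field, there are isomorphisms
$$\frac{N}{H} \cong \frac{\Sigma}{\partial T_F + \Sha^1(D)} \cong \frac{\Ker \bigl( \Sha^1(\alg R^+) \to \Sha^1(\alg T) \bigr)}{\Im \bigl( \Sha^1(D) \to \Sha^1(\alg R^+) \bigr)}.$$
These groups have order $m_\chi^2$.
\end{thm}
\begin{proof}
By \eqref{Sequence} over the completions, $\Sigma$ is the preimage of $\Sha^1(\alg R^+)$ in $H^1(F,D)$. By \eqref{Sequence} over $F$, the quotient $\Sigma/\partial T_F$ is then the kernel of $\Sha^1(\alg R^+) \to \Sha^1(\alg T)$. This gives the second isomorphism.

For the first, we claim that $\phi \mapsto \omega_\phi$ maps $\Sigma$ onto $(T_\AA/H)^*$. Let $\phi \in \Sigma$, with $\phi_v = \partial t_v$. The character $\omega_\phi$ is trivial on $T_F$ by (D). For $z \in Z$, \eqref{Key} gives $\omega_\phi(z) = \prod_v [t_v,z_v]_v$, and every factor is $1$. So $\omega_\phi$ is trivial on $H$. Conversely, by Lemma \ref{Duality}(4), a character of $T_\AA/H$ has the form $[t, \cdot]$ with $t \in N$. It has finite order, so by (D) it equals $\omega_\phi$ for some $\phi \in H^1(F,D)$. Local duality and \eqref{Key} give $\phi_v = \partial t_v$ for all $v$. Thus $\phi \in \Sigma$, proving the claim.

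We now have $\Sigma/\Sha^1(D) \cong (T_\AA/H)^* \cong N/Z$. By \eqref{Key}, the class of $\partial \gamma$ corresponds to the class of $\gamma$ for each $\gamma \in T_F$. Dividing by these classes gives the first isomorphism. The order is given by Proposition \ref{Decomp}.
\end{proof}

\subsection{The corrected bound}

To compare Theorem \ref{Formula} with \eqref{Claim}, define
$$\Sha^1_+(\alg R) = \Ker \Bigl( H^1(F, \alg R) \to \prod_v H^1(F_v, \alg R^+) \Bigr), \qquad c = \# \bigl( \Sha^1_+(\alg R) / \Sha^1(\alg R) \bigr).$$

\begin{corollary}
\label{Bound}
The index $c$ is finite, and $m_\chi^2 \leq c\, w$. If $H^1(F_v, \alg T)_{[n]} = 0$ for all $v$, then $c = 1$, so that $m_\chi \leq \sqrt w$ and \eqref{Claim} holds. This applies to quasitrivial tori, and to tori split by an extension of degree prime to $n$.
\end{corollary}
\begin{proof}
Multiplication by $n$ kills $\partial T_F$ and sends $\Sigma$ into $\Sha^1(D)$. Through Theorem \ref{Formula}, it induces a homomorphism
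$$\nu \colon N/H \to \Sha^1(D)_{/n}.$$
By (D), the target has order $\# \Sha^1(\alg T)_{[n]}$. An element of $\Ker \nu$ has a representative $\phi \in \Sigma$ with $n\phi = 0$, after subtracting an element of $\Sha^1(D)$. Such a $\phi$ comes from $H^1(F, \That_{[n]})$. Its image in $\Sha^1(\alg R^+)$ therefore comes from
$$P = \Sha^1_+(\alg R) \cap \Ker \bigl( H^1(F, \alg R) \to H^1(F, \alg T) \bigr).$$
Hence $\# \Ker \nu \leq \# P \leq c \cdot \# (P \cap \Sha^1(\alg R))$. The group $P$ is killed by $n$, as it lies in the image of $H^1(F, \That_{[n]})$. So the projection $\alg R \to \That$ maps $P \cap \Sha^1(\alg R)$ into $\Sha^1(\That)_{[n]}$, with kernel $\Ker(\Sha^1(\alg R) \to \Sha^1(\alg T \times \That))$. Together these give $\#(N/H) \leq c\, w$.

To study $c$, use the exact sequence $\alg R \Into \alg R^+ \Onto D$, in which the second map is $(r,x) \mapsto nx$. It shows that the kernel of $H^1(k, \alg R) \to H^1(k, \alg R^+)$ is a quotient of $H^0(k,D)_{/n}$. Since $H^0(k, X \otimes \QQ)$ is divisible, the latter is the finite group $H^1(k,X)_{/n}$. Taking $k = F$, we see that $\Sha^1_+(\alg R) \to \Sha^1(\alg R^+)$ has finite kernel. Its target is finite by Theorem \ref{Formula} and (D), so $c$ is finite.

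For $k = F_v$, the group $H^1(k,X)_{/n}$ is dual to $H^1(F_v, \alg T)_{[n]}$. If this vanishes for all $v$, then $\Sha^1_+(\alg R) = \Sha^1(\alg R)$. The final examples follow from Hilbert's Theorem 90, with Shapiro's lemma or with restriction and corestriction.
\end{proof}

\section{Counterexamples}
\label{Counter}

\subsection{Products of norm-one tori}

Take $F = \QQ$ and $n = 2$. Let $L = \QQ(\sqrt d)$ be a quadratic field, and put $L_v = L \otimes \QQ_v$. Write $(\cdot,\cdot)_v$ for the quadratic Hilbert symbol. We recall from class field theory that
\begin{equation}
\label{Norms}
a \mapsto \{ v : (a,d)_v = -1 \}
\end{equation}
identifies $\QQ^\times/\Nm L^\times$ with the group of finite sets of places of even cardinality, under symmetric difference. Injectivity is the Hasse norm theorem. Let $S$ be the image of $d$, so that
$$S = \{ v : (d,d)_v = -1 \} = \{ v : (-1,d)_v = -1 \}.$$

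Let $\alg U$ be the norm-one torus of $L$, and $\alg T = \alg U \times \alg U$. The Galois group acts on $Y = \ZZ^2$ through $\pm 1$, preserving the form $Q(y_1,y_2) = y_1 y_2$. By \cite[Theorem 7.2]{B-D}, an extension of $\alg T$ by $\alg K_2$ with invariant $Q$ is given by a Galois-equivariant central extension of $Y$ by $\bar{\QQ}^\times$ with commutator $(-1)^B$. We take $Y \times \bar{\QQ}^\times$, with multiplication twisted by the invariant cocycle $(y,y') \mapsto (-1)^{y_1 y_2'}$. Here $\That = \alg U \times \alg U$, and $b$ is the isomorphism which exchanges the factors.

Over $k = \QQ$ or $\QQ_v$, each point of $\alg U$ has the form $z/\bar z$ with $z \in (L \otimes k)^\times$. It has the square root $z/\sqrt{\Nm z}$ in $\alg U(\bar k)$. Therefore
\begin{equation}
\label{Spinor}
\Kum(z/\bar z) = \Nm z \quad \text{in } H^1(k, \mu_2) = k^\times/k^{\times 2}.
\end{equation}

\begin{thm}
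\label{Example}
For this cover $w = 1$. If $S$ is nonempty, then $m_\chi = 2^{\# S - 2}$.
\end{thm}
\begin{proof}
Since $b$ is an isomorphism, $\alg R \cong \That \cong \alg T$. The Hasse norm theorem gives $\Sha^1(\alg U) = 0$. Hence $w = 1$, and $\Sha^1(D) = 0$ by (D). In particular $\Sigma$ is killed by $2$.

Write $D = D_1 \times D_1$, where $D_1$ is $\QQ/\ZZ$ twisted by the quadratic character of $L$. The map $k^\times/k^{\times 2} = H^1(k, \mu_2) \to H^1(k, D_1)$ has image $H^1(k, D_1)_{[2]}$, and its kernel is generated by $d$. Indeed, if $d$ is a square in $k$, then $H^0(k,D_1)$ is divisible and the kernel is trivial. Otherwise $H^0(k,D_1) = \{0, \frac12\}$, and the coboundary of $\frac12$ is the cocycle $\sigma \mapsto \sigma(\frac14) - \frac14$, which represents $d$.

Theorem \ref{Formula} and \eqref{Spinor} now give $N/H \cong A \times A$, where
$$A = \frac{\{ a \in \QQ^\times : a \in d^{\ZZ} \Nm L_v^\times \text{ for all } v \}}{d^{\ZZ} \Nm L^\times}.$$
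For $v \in S$, the local condition holds automatically, since the norms have index two and do not contain $d$. For $v \notin S$, it says that $(a,d)_v = 1$. Thus \eqref{Norms} identifies $A$ with the group of even subsets of $S$, modulo $\{ \emptyset, S \}$. So $m_\chi = \# A = 2^{\# S - 2}$.
\end{proof}

If $d$ is a product of $2r$ distinct primes congruent to $3$ modulo $4$, with $r \geq 1$, then $S$ consists of those primes and $m_\chi = 4^{r-1}$. So $m_\chi$ admits no bound in terms of $n$, the rank of $\alg T$, and the Tate--Shafarevich groups of $\alg T$, $\That$ and $\alg R$.

\subsection{A direct verification}

Take $d = -21$. Then $S = \{2,3,7,\infty\}$ and $m_\chi = 4$. We check that \eqref{Claim} fails without using (D) or Section \ref{General}. By (A), the commutator is
$$[(u_1,u_2),(u_1',u_2')] = \prod_v (\Kum u_1, \Kum u_2')_v \, (\Kum u_2, \Kum u_1')_v.$$
The symbol $(2,d)_v$ is $-1$ exactly for $v = 2,3$, and $(3,d)_v$ is $-1$ exactly for $v = 2,7$. Define ideles $x$ and $x'$ by
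$$x_v = \begin{cases} 2d & \text{if } v = 2,3, \\ 2 & \text{otherwise,} \end{cases} \qquad
x_v' = \begin{cases} 3d & \text{if } v = 2,7, \\ 3 & \text{otherwise.} \end{cases}$$
Then $(x_v,d)_v = (x_v',d)_v = 1$ for all $v$, so $x$ and $x'$ are norms of ideles of $L$. By \eqref{Spinor}, they represent $\Kum u$ and $\Kum u'$ for some $u,u' \in \alg U(\AA)$.

If $a \in \Nm L^\times$, then $(d,a)_v = 1$ for all $v$, and the product formula gives $\prod_v (x_v,a)_v = \prod_v (x_v',a)_v = 1$. Hence $(u,1)$ and $(1,u')$ lie in $N$. Their commutator is
$$\prod_v (x_v,x_v')_v = \Bigl( \prod_v (2,3)_v \Bigr) \cdot (2,d)_2 (2,d)_7 \cdot (d,3)_2 (d,3)_3 \cdot (d,d)_2 = (-1)^3 = -1.$$
So the centralizer of $T_F \tilde Z$ is not abelian. Therefore $T_F \tilde Z$ is not a maximal abelian subgroup, and $m_\chi > 1 = w$.

\begin{remark}
The step that fails in the proof of \cite[Theorem 4.15]{W} is the injectivity of the map $\bar\phi$, asserted just before inequality (4.3) there. An element $t$ is killed by that map when $\Kum(bt)$ is the sum of a global class and a class orthogonal to $\Kum(T_\AA)$. Injectivity would require a decomposition of this kind in which each summand comes from $T_\AA$, and there may be none. For instance, the idele $x$ above is the product of the rational number $2$ and an idele orthogonal to all norms. The product is a norm, but neither factor is. When $H^1(F_v, \alg T)_{[n]} = 0$ for all $v$, the local Kummer maps are surjective, so the second summand is zero and the difficulty does not arise.
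\end{remark}

\end{document}
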